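# A short proof of the mean-field limit for JSQ(d) with heterogeneous servers and data locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Mukherjee and Wu studied power-of-$d$ load balancing with several server types on a bipartite compatibility graph. They proved that the occupancy process converges to the solution of an ODE, and that its steady state converges to the unique, globally attracting fixed point of that ODE. We give a short, self-contained proof from two estimates: a Gronwall bound on finite time intervals, and a bound showing that the finite system forgets its initial state uniformly in its size. The existence, uniqueness and stability of the fixed point, and the convergence of the steady states, then follow together from the triangle inequality. The proof also shows that the steady-state theorem does not need its hypothesis of clustered proportional sparsity.

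## 1. The theorem

### Model

We use the model of [1] and the numbering of its arXiv version. Dependence on $N$ is mostly suppressed.

A bipartite graph joins a set $W=W_1\cup\dots\cup W_K$ of dispatchers to a set $V=V_1\cup\dots\cup V_M$ of $N$ servers. As $N\to\infty$, we have $|W_k|/N\to\xi w_k>0$ and $|V_m|/N\to v_m>0$. Dispatcher $i$ has neighbourhood $\mathcal N_i\subseteq V$, of size $n_i$. We write $i\sim j$ for $j\in\mathcal N_i$.

The vector $X(t)$ of queue lengths is driven by independent Poisson clocks, which are also independent of $X(0)$.

* Server $j\in V_m$ has a clock of rate $u_m>0$. When it rings, $X_j$ becomes $(X_j-1)^+$.
* Dispatcher $i$ has a clock of rate $\lambda$. When it rings, $i$ draws a uniformly random ordered list of $d\ge2$ distinct servers from $\mathcal N_i$. A task joins the first shortest queue in the list.

This is JSQ($d$) with uniform tie-breaking.

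### Hypotheses

**Regularity.** There are $p_{km}\in[0,1]$ such that, uniformly in $i\in W_k$ and $j\in V_m$,
$$
\frac{|\mathcal N_i\cap V_m|}{|V_m|}\to p_{km},\qquad
\frac{|\{i'\in W_k:i'\sim j\}|}{|W_k|}\to p_{km}.
$$
This follows from Condition 2.1 of [1], which says that the averages of these ratios tend to $p_{km}$ and that maximum over minimum tends to $1$. As in [1], where the ODE requires it, $\delta_k=\sum_m p_{km}v_m$ is positive. In particular, all $n_i\ge d$ for large $N$.

**Subcriticality.** For $U\subseteq V$, let
$$
A(U)=\lambda\sum_{i\in W}\binom{|\mathcal N_i\cap U|}{d}\Big/\binom{n_i}{d},
\qquad u(U)=\sum_m u_m|U\cap V_m|.
$$
Thus $A(U)$ is the rate at which lists contained in $U$ are drawn. The systems are *subcritical* if, for some $\rho\in(0,1)$ and all large $N$, we have $A(U)\le\rho\,u(U)$ for every $U$. This follows from Definition 3.2 of [1].

**Clustered proportional sparsity** [1, Definition 3.8]. Let $e_k(U)$ be the number of edges between $W_k$ and $U$. The condition is that, for every $k$ and $\varepsilon>0$,
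$$
\max_{U\subseteq V}\#\Big\{i\in W_k:\Big|\frac{|\mathcal N_i\cap U|}{n_i}-\frac{e_k(U)}{e_k(V)}\Big|\ge\varepsilon\Big\}=o(N).
$$

### Statement

Put
$$
H_l(x)=\{j:x_j\ge l\},\qquad Q_{m,l}(x)=\frac{|V_m\cap H_l(x)|}{|V_m|},\qquad q^N(t)=Q(X(t)).
$$
The occupancy process $q^N$ takes values in
$$
\mathcal S=\{q\in\ell_1:\ 1=q_{m,0}\ge q_{m,1}\ge\dots\ge0\text{ for all }m\}.
$$
This set is closed for the norm $\|q\|=\sum_{m,l}|q_{m,l}|$. Define
$$
\pi_{km}=\frac{v_mp_{km}}{\delta_k},\quad
c_{km}=\frac{\lambda\xi w_kp_{km}}{\delta_k},\quad
\tilde q_{k,l}=\sum_m\pi_{km}q_{m,l},\quad
g(a,b)=\sum_{h=0}^{d-1}a^{d-1-h}b^h,
$$
and let $\beta_{m,l}(q)=\sum_kc_{km}\,g(\tilde q_{k,l-1},\tilde q_{k,l})$. Since $(a-b)g(a,b)=a^d-b^d$, the ODE of [1] is $\dot q=F(q)$, where $F_{m,0}=0$ and
$$
F_{m,l}(q)=\beta_{m,l}(q)(q_{m,l-1}-q_{m,l})-u_m(q_{m,l}-q_{m,l+1}),\qquad l\ge1 .
$$

**Theorem.** *Assume regularity.*

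**(a)** *For each $q(0)\in\mathcal S$, the ODE has a unique solution in $\mathcal S$. For every $T$, we have $\sup_{t\le T}\|q^N(t)-q(t)\|\to0$:*

* *(i) in mean, if the $X_j(0)$ are independent with $\mathbb P(X_j(0)\ge l)=q_{m,l}(0)$ for $j\in V_m$;*
* *(ii) in probability, if the graphs are clustered proportionally sparse and $q^N(0)\to q(0)$ in distribution.*

*Assume also subcriticality.*

**(b)** *$F$ has a unique zero $q^*$ in $\mathcal S$, and $\|q(t)-q^*\|\to0$ for every $q(0)\in\mathcal S$.*

**(c)** *For large $N$, the chain $X$ has a unique stationary law. The stationary occupancy $q^N(\infty)$ satisfies $\mathbb E\|q^N(\infty)-q^*\|\to0$.*

**(d)** *There are $C<\infty$ and $\theta\in(0,1)$ with $q^*_{m,l}\le C\theta^{d^l}$ for all $m,l$.*

The main limit theorems of [1] are its Theorem 3.10, which follows from (a)(ii), and its Theorem 3.13, which follows from (c). Parts (a)(i), (b) and (d) give its Theorems 3.6, 3.11 and 3.14. Tightness (Theorem 3.12) is a consequence of (c). Section 5 derives the results of [1] on graph design and on individual queues.

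### Previous work and what is new

The homogeneous, fully flexible case is due to Vvedenskaya, Dobrushin and Karpelevich [2] and Mitzenmacher [3]. For identical servers, Rutten and Mukherjee introduced proportional sparsity in [4]. In [5] they dispensed with it in steady state, by combining a transient estimate for neighbourhood averages with a mixing bound uniform in $N$. We take that strategy from them. Their mixing theorem concerns initial laws dominated by the stationary law, assumes that every server is stable under random routing, and is applied with the explicit classical fixed point.

Later general methods include those of Allmeier and Gast [6], for finite state spaces, pair interactions and bounded times, and Ying [7], whose power-of-two application has full flexibility and buffers of size two. For the present model, the only proof I know is that of [1]. It occupies Sections 4–5 and Appendices B–H there.

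| Step | In [1] | Here |
|---|---|---|
| Independent start | McKean–Vlasov coupling and estimates on overlapping $d$-tuples | One Gronwall inequality |
| General start | Auxiliary routing policy, optimal coupling, mismatch counts, good and bad dispatchers | The same inequality, with sparsity used only at time $0$ |
| Ergodicity and tails | Foss–Chernova stability theorem and quadratic Lyapunov functions | The sign of one derivative |
| Fixed point, stability, steady states | Nested polyhedra, a limiting load condition, ODE comparison, a tightness criterion, subsequences | Lemma 3 and the Cauchy criterion |

The main new ingredient is Lemma 3. It applies to *every* initial law with finite mean and needs only subcriticality. This makes a separate long-time analysis of the ODE unnecessary. Part (c) is also stronger than Theorem 3.13 of [1]: it gives convergence in mean and drops the sparsity hypothesis. That hypothesis is a real restriction. For example, two disjoint complete bipartite graphs, each containing half of every type, are regular but violate it.

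The proof uses only textbook facts about ODEs, martingales and countable Markov chains.

### Notation

Throughout, $N$ is large and $C$ denotes a constant independent of $N$ and of the levels $l,L$. Regularity gives, uniformly in $i\in W_k$ and $j\in V_m$,
$$
\frac{n_i}{N}\to\delta_k,\qquad \frac{|\mathcal N_i\cap V_m|}{n_i}\to\pi_{km},\qquad
\sum_{i'\in W_k,\ i'\sim j}\frac{\lambda}{n_{i'}}\to c_{km}. \tag{1}
$$
Server $j$ appears in lists at rate $d\sum_{i\sim j}\lambda/n_i$. By (1), this is at most a constant $\Lambda$.

For $x\in\mathbb Z^V$ and $q\in\ell_1$, let
$$
r_L(x)=\frac1N\sum_j(x_j-L)^+=\frac1N\sum_{l>L}|H_l(x)|,\qquad \tau_L(q)=\sum_m\sum_{l>L}|q_{m,l}|.
$$
Then
$$
r_{2L}(x+y)\le r_L(x)+r_L(y),\qquad r_L(x)\le\tau_L(Q(x))\le Cr_L(x). \tag{2}
$$

## 2. Finite time intervals: proof of (a)

In this section, constants may depend on $T$ and $q(0)$. Every $o(1)$ is deterministic and uniform in servers, dispatchers, sets, levels and $t\le T$.

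**The ODE.** Extend $g$ from $[0,1]^2$ to $\mathbb R^2$ by clipping its arguments to $[0,1]$. The extension is bounded and Lipschitz. Hence $F$ is locally Lipschitz on $\ell_1$ with $\|F(q)\|\le C\|q\|$, and the ODE has a global solution $q(t)$ in $\ell_1$.

We prove convergence to this solution. Since $\mathcal S$ is closed, case (i) then shows that $q(t)\in\mathcal S$, where clipping has no effect. Uniqueness holds even among coordinatewise solutions in $\mathcal S$, because $F$ is Lipschitz on $\mathcal S$ in the supremum norm.

**The errors.** For $U\subseteq V_m$, define
$$
Z_l^U(t)=\frac{|U\cap H_l(X(t))|-|U|\,q_{m,l}(t)}{N}.
$$
We track these errors on the server types and on the neighbourhoods:
$$
\bar Z_l=\sum_m\Big(|Z_l^{V_m}|+\frac1N\sum_{i\in W}|Z_l^{\mathcal N_i\cap V_m}|\Big),
\qquad \zeta(t)=\sup_{l\ge0}\mathbb E\sup_{s\le t}\bar Z_l(s).
$$
The function $\zeta$ is nondecreasing and bounded on $[0,T]$.

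**Step 1: arrival rates.** Let $\alpha_j(X)$ be the arrival rate to server $j$, and put $y_{i,l}=|\mathcal N_i\cap H_l(X)|/n_i$. Suppose $j\in V_m$ and $X_j=l-1$.

A task goes to $j$ exactly when $j$ occupies some position $h+1$ in the list, the $h$ earlier entries lie in $H_l$, and the later entries lie in $H_{l-1}$. For $i\sim j$, server $j$ occupies each given position with probability $1/n_i$. Conditionally on this, the other entries are within total variation distance $d^2/n_i$ of independent uniform samples from $\mathcal N_i$. Therefore
$$
\alpha_j(X)=\sum_{i\sim j}\frac{\lambda}{n_i}\,g(y_{i,l-1},y_{i,l})+O(1/N).
$$
For $i\in W_k$, (1) gives $|y_{i,l}-\tilde q_{k,l}|\le C\sum_{m'}|Z_l^{\mathcal N_i\cap V_{m'}}|+o(1)$. Since $g$ is Lipschitz and $\lambda/n_i\le C/N$, a second use of (1) gives
$$
|\alpha_j(X)-\beta_{m,l}(q)|\le C(\bar Z_{l-1}+\bar Z_l)+o(1)
\qquad\text{when }j\in V_m,\ X_j=l-1. \tag{3}
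$$

**Step 2: Gronwall.** For $U\subseteq V_m$ and $l\ge1$, subtract the ODE from Dynkin's formula for $|U\cap H_l(X)|/N$:
$$
\begin{aligned}
Z_l^U(t)=Z_l^U(0)+\mathcal M_l^U(t)+\int_0^t\Big[&\beta_{m,l}(q)(Z_{l-1}^U-Z_l^U)-u_m(Z_l^U-Z_{l+1}^U)\\
&+\frac1N\sum_{j\in U:\,X_j=l-1}\big(\alpha_j(X)-\beta_{m,l}(q)\big)\Big]ds .
\end{aligned}
$$
The martingale $\mathcal M_l^U$ has jumps of size $1/N$ at total rate at most $CN$. Doob's inequality gives $\mathbb E\sup_{t\le T}|\mathcal M_l^U(t)|\le CN^{-1/2}$. By (3), the absolute value of the integrand is at most
$$
C\sum_{h=l-1}^{l+1}\big(|Z_h^U|+\bar Z_h\big)+o(1).
$$
Sum over the sets $U$ appearing in $\bar Z_l$, with the weights they have there. The total weight is bounded, so
$$
\zeta(t)\le\zeta(0)+o(1)+C\int_0^t\zeta(s)\,ds .
$$
Hence $\zeta(T)\to0$, provided that $\zeta(0)\to0$.

**Step 3: time zero.** In case (i), $Z_l^U(0)$ has mean zero and variance at most $1/N$. So $\zeta(0)\to0$.

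In case (ii), regularity gives $n_i\,e_k(U)/e_k(V)=p_{km}|U|+o(N)$ for $i\in W_k$ and $U\subseteq V_m$. Sparsity therefore implies
$$
\max_{U\subseteq V_m}\sum_{i\in W_k}\big||\mathcal N_i\cap U|-p_{km}|U|\big|=o(N^2). \tag{4}
$$
Take $U=V_m\cap H_l(X(0))$. For $i\in W_k$, regularity also gives
$$
Z_l^{\mathcal N_i\cap V_m}(0)=p_{km}Z_l^{V_m}(0)+\frac{|\mathcal N_i\cap U|-p_{km}|U|}{N}+o(1).
$$
Thus $\bar Z_l(0)\le C\min\{1,\|q^N(0)-q(0)\|\}+o(1)$ by (4). Again $\zeta(0)\to0$.

**Step 4: high levels.** Let $P_j$ count the lists containing $j$ up to time $T$. It is Poisson with mean at most $\Lambda T$. Since $(x-L)^+\le x^2/L$, we have $\mathbb E\,r_L(P)\le C/L$.

For $t\le T$ we have $X(t)\le X(0)+P$ and $|q^N_{m,l}-q_{m,l}|\le C\bar Z_l$. So (2) gives
$$
\sup_{t\le T}\|q^N(t)-q(t)\|\le C\sum_{l\le2L}\sup_{t\le T}\bar Z_l(t)+C\tau_L(q^N(0))+Cr_L(P)+\sup_{t\le T}\tau_{2L}(q(t)).
$$
For fixed $L$, the first term tends to $0$ in mean. The variable $\tau_L(q^N(0))$ has mean $\tau_L(q(0))$ in case (i), and converges to $\tau_L(q(0))$ in probability in case (ii). The last term tends to $0$ as $L\to\infty$, by Dini's theorem. Letting $N\to\infty$ and then $L\to\infty$ proves (a). ∎

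## 3. Forgetting the initial state

Assume subcriticality. Constants in this section do not depend on time or on the initial state.

Run all copies of the chain with the same clocks and lists. This is the coupling of Luczak and McDiarmid, and Lemma 1 is a variant of their Lemma 2.3 [8].

**Lemma 1.** *For any two copies $X,X'$ and any integer $L\ge0$, the quantity $r_L(X(t)-X'(t))$ is nonincreasing in $t$. In particular, taking $L=0$, the order $X\le X'$ is preserved.*

*Proof.* Let $D=X-X'$. A service event at $j$ can increase $D_j$ only if $X_j=0$, and then $D_j$ remains nonpositive.

An arrival changes $D$ only if it joins $j$ in $X$ and some $j'\ne j$ in $X'$. Just before it, $X_j\le X_{j'}$ and $X'_{j'}\le X'_j$. At least one inequality is strict, because both copies break ties in the same order. Hence $D_j<D_{j'}$. The arrival raises $D_j$ by one and lowers $D_{j'}$ by one. So it changes $Nr_L(D)$ by $\mathbf 1\{D_j\ge L\}-\mathbf 1\{D_{j'}\ge L+1\}\le0$. ∎

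The next two lemmas come from one identity. An arrival raises $Nr_l(X)$ by one exactly when its whole list lies in $H_l$. A service event lowers it by one exactly when the server lies in $H_{l+1}$. So, whenever $\mathbb E\,r_0(X(0))<\infty$,
$$
N\frac{d}{dt}\mathbb E\,r_l(X(t))=\mathbb E\,A\big(H_l(X(t))\big)-\mathbb E\,u\big(H_{l+1}(X(t))\big),\qquad l\ge0. \tag{5}
$$
Let $X^0$ be the copy that starts empty. We use its monotonicity in time, an idea that goes back to Loynes [9].

**Lemma 2.** *We have $\mathbb E\,r_L(X^0(t))\le C\rho^L$ for all $t,L\ge0$. The chain has a unique stationary law, which satisfies the same bound.*

*Proof.* Since $X^0(h)\ge0$, Lemma 1 and the Markov property show that $X^0(t+h)$ stochastically dominates $X^0(t)$. So the derivative in (5) is nonnegative for $X^0$, and
$$
\mathbb E\,u(H_{l+1})\le\mathbb E\,A(H_l)\le\rho\,\mathbb E\,u(H_l).
$$
As $H_0=V$, we get $\mathbb E|H_l|\le CN\rho^l$. Summing over $l>L$ gives the bound.

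For fixed $N$, the case $L=0$ shows that the laws of $X^0(t)$ are tight. Every state leads to the empty state, so the class of the empty state is the only closed class. By tightness it is positive recurrent. Thus there is a unique stationary law, and $X^0(t)$ converges to it in distribution. Fatou's lemma transfers the bound. ∎

**Lemma 3.** *There are constants $C_L$, independent of $N$, such that every copy $X$ with $\mu=\mathbb E\,r_0(X(0))<\infty$ satisfies*
$$
\frac1N\,\mathbb E\sum_j|X_j(t)-X^0_j(t)|\le\mathbb E\,r_L(X(0))+C\rho^L+\frac{C_L\,\mu}{t}
\qquad(t>0,\ L\ge1).
$$

*Proof.* By Lemma 1, $X\ge X^0$. The left side is therefore $\mathbb E\,r_0(X(t)-X^0(t))$, which is nonincreasing in $t$ by the same lemma. It equals $\sum_{l\ge1}\Delta_l(t)$, where
$$
\Delta_l(t)=\frac1N\,\mathbb E\,\big|H_l(X(t))\setminus H_l(X^0(t))\big|.
$$

*High levels.* By (2) and Lemmas 1 and 2, at every time $s$,
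$$
\sum_{l>2L}\Delta_l(s)\le\mathbb E\,r_{2L}(X(s))\le\mathbb E\,r_L(X(s)-X^0(s))+\mathbb E\,r_L(X^0(s))\le\mathbb E\,r_L(X(0))+C\rho^L .
$$

*Low levels.* If $U'\subseteq U$, a list contained in $U$ but not in $U'$ must meet $U\setminus U'$. Hence $A(U)-A(U')\le\Lambda|U\setminus U'|$. Subtract (5) for $X^0$ from (5) for $X$ and integrate. With $u_{\min}=\min_mu_m$, this gives
$$
0\le\mathbb E\,r_l(X(t))-\mathbb E\,r_l(X^0(t))\le\mu+\Lambda\int_0^t\Delta_l\,ds-u_{\min}\int_0^t\Delta_{l+1}\,ds.
$$
Since $\Delta_0=0$, induction on $l$ yields $\sum_{l\le2L}\int_0^t\Delta_l\,ds\le C_L\mu$. Here $C_L$ depends only on $L$, $\Lambda$ and $u_{\min}$.

Finally, the value of a nonincreasing function at $t$ is at most its average over $[0,t]$. Apply this to $\sum_l\Delta_l$ and use the two bounds. ∎

## 4. Proof of (b), (c) and (d)

**Parts (b) and (c).** Fix $q(0)\in\mathcal S$. Let $X$ have the independent start of (a)(i), and let $X^*$ be a stationary copy. Then $\mathbb E\,r_L(X(0))\le\tau_L(q(0))$ by (2), and $\mathbb E\,r_L(X^*(0))\le C\rho^L$ by Lemma 2.

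Compare both copies with $X^0$ by Lemma 3. Since $\|Q(x)-Q(x')\|\le\frac CN\sum_j|x_j-x'_j|$, we obtain
$$
\mathbb E\|Q(X(t))-Q(X^*(t))\|\le\varepsilon_q(t):=C\inf_{L\ge1}\Big\{\tau_L(q(0))+\rho^L+\frac{C_L(1+\|q(0)\|)}{t}\Big\}.
$$
The function $\varepsilon_q$ does not depend on $N$, and it tends to $0$ as $t\to\infty$. By (a)(i), $Q(X(t))\to q(t)$ in mean. Also, $Q(X^*(t))$ has the law of $q^N(\infty)$. Hence
$$
\limsup_{N\to\infty}\mathbb E\|q^N(\infty)-q(t)\|\le\varepsilon_q(t). \tag{6}
$$
For any two solutions $q,q'$ in $\mathcal S$, the triangle inequality through $q^N(\infty)$ now gives
$$
\|q(t)-q'(s)\|\le\varepsilon_q(t)+\varepsilon_{q'}(s)\qquad(s,t>0).
$$
So every solution is Cauchy as $t\to\infty$, and all solutions have the same limit $q^*\in\mathcal S$. By continuity of $F$,
$$
F(q^*)=\lim_{t\to\infty}\int_t^{t+1}F(q(s))\,ds=\lim_{t\to\infty}\big(q(t+1)-q(t)\big)=0 .
$$
Any zero of $F$ in $\mathcal S$ is a constant solution, so it equals $q^*$. This proves (b).

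By (6), $\limsup_N\mathbb E\|q^N(\infty)-q^*\|\le\varepsilon_q(t)+\|q(t)-q^*\|$. Letting $t\to\infty$ proves (c).

**Part (d).** We use the classical summation, as [1] does. Multiply $F_{m,h}(q^*)=0$ by $v_m$, and sum over $m$ and $h>l$. Since $v_mc_{km}=\lambda\xi w_k\pi_{km}$, the sums telescope to
$$
\sum_mv_mu_m\,q^*_{m,l+1}=\lambda\xi\sum_kw_k(\tilde q^*_{k,l})^d .
$$
Thus $a_l=\max_mq^*_{m,l}$ satisfies $a_{l+1}\le Ca_l^d$. With $\kappa=C^{1/(d-1)}$, this reads $\kappa a_{l+1}\le(\kappa a_l)^d$. Since $a_l\to0$, some $l_0$ has $\kappa a_{l_0}\le1/2$. Then $\kappa a_l\le2^{-d^{\,l-l_0}}$ for all $l\ge l_0$. Take $\theta=2^{-d^{-l_0}}$ and enlarge the constant to cover $l<l_0$. The theorem is proved. ∎

## 5. The other results of [1]

Nothing in this section is needed for the theorem.

**Stabilising designs** (Proposition 3.3 and Lemma 3.4 of [1]). A list contained in $U$ has its first entry in $U$. So $A(U)\le\sum_{j\in U}\sum_{i\sim j}\lambda/n_i$. By (1), the systems are subcritical whenever
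$$
\sum_kc_{km}<u_m\quad\text{for all }m. \tag{7}
$$
Suppose the capacity condition $\lambda\xi<\sum_mv_mu_m$ holds, with $\sum_kw_k=1$. Choose $p_{km}=u_m/\max_{m'}u_{m'}$. Then $\sum_kc_{km}/u_m=\lambda\xi/\sum_{m'}v_{m'}u_{m'}<1$, so (7) holds.

**Random graphs** (Theorem 3.16 of [1]). Let each edge between $W_k$ and $V_m$ be present independently with probability $p_{km}$. Hoeffding's inequality gives two bounds, for some $c>0$.

* Each degree into a given type deviates from its mean by more than $N^{3/4}$ with probability at most $2e^{-c\sqrt N}$.
* For each of the $2^{O(N)}$ pairs $I\subseteq W_k$, $U\subseteq V_m$, the number of edges between $I$ and $U$ deviates from $p_{km}|I||U|$ by more than $N^{7/4}$ with probability at most $2e^{-cN^{3/2}}$.

By Borel–Cantelli, almost surely none of these deviations occurs for large $N$. The first bound gives regularity. The second gives (4), on splitting $W_k$ according to the sign of $|\mathcal N_i\cap U|-p_{km}|U|$. Sparsity was used only through (4). So under (7), the whole theorem holds for almost every such sequence of graphs.

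**Propagation of chaos** (Theorem 3.5 of [1]). Take the independent start (a)(i). We use the standard synchronous coupling, as in [1]. Generate the arrivals to $j\in V_m$ from its own unit-intensity Poisson measure on $[0,\infty)^2$, accepting a point $(t,z)$ if $z\le\alpha_j(X(t-))$. Let $Y_j$ have the same initial value, service clock and Poisson measure, but accept the point if $z\le\beta_{m,Y_j(t-)+1}(q(t))$. The processes $Y_j$ are independent.

While $X_j$ and $Y_j$ agree, they separate at rate $|\alpha_j(X)-\beta_{m,X_j+1}(q)|\le C$. Use (3) when $X_j(t)<L$, and Markov's inequality $\mathbb P(X_j(t)\ge L)\le C/L$ otherwise. The probability of separating by time $T$ is then at most
$$
CL\,\zeta(T)+o(1)+C/L .
$$
Since $L$ is arbitrary, this probability tends to $0$ uniformly in $j$. Moreover, $\sup_{t\le T}|X_j-Y_j|$ is at most the number of Poisson points in $[0,T]\times[0,C]$, which has a bounded fourth moment. By Cauchy–Schwarz,
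$$
\max_j\mathbb E\sup_{t\le T}|X_j(t)-Y_j(t)|^2\to0 .
$$
In particular, $\mathbb P(Y_j(t)\ge l)=\lim_N\mathbb E\,q^N_{m,l}(t)=q_{m,l}(t)$. So the arrival rates of the $Y_j$ are given by $\beta$ evaluated at their own laws. By the position argument of Step 1, these are the rates that define the McKean–Vlasov processes of [1].

## References

1. Z. Zhao, D. Mukherjee and R. Wu, *Exploiting data locality to improve performance of heterogeneous server clusters*, Stochastic Systems (2024), doi:10.1287/stsy.2022.0040; arXiv:2211.16416.
2. N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich, *Queueing system with selection of the shortest of two queues: an asymptotic approach*, Problems of Information Transmission 32 (1996).
3. M. Mitzenmacher, *The power of two choices in randomized load balancing*, PhD thesis, University of California, Berkeley, 1996.
4. D. Rutten and D. Mukherjee, *Load balancing under strict compatibility constraints*, Mathematics of Operations Research 48 (2023); arXiv:2008.07562.
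5. D. Rutten and D. Mukherjee, *Mean-field analysis for load balancing on spatial graphs*, arXiv:2301.03493.
6. S. Allmeier and N. Gast, *Accuracy of the graphon mean field approximation for interacting particle systems*, arXiv:2405.08623.
7. L. Ying, *Second-order steady-state approximation of heterogeneous mean-field models*, arXiv:2611.24123.
8. M. J. Luczak and C. McDiarmid, *On the maximum queue length in the supermarket model*, Annals of Probability 34 (2006); arXiv:math/0605639.
9. R. M. Loynes, *The stability of a queue with non-independent inter-arrival and service times*, Proceedings of the Cambridge Philosophical Society 58 (1962).
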